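\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dell}{\mathcal D_{\mathrm{ell}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hu}{\hat u}
\newcommand{\hl}{\hat\ell}
\newcommand{\hk}{\hat\kappa}
\newcommand{\OP}{O_{\mathrm P}}
\newcommand{\oP}{o_{\mathrm P}}

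\title{General Diffusions, Monotone Autocorrelation\\
and Minimax Estimation of Scale and Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate an arbitrary regular diffusion on a compact interval, with reflecting
or sticky endpoints, from observations at step $\Delta$ over a horizon $T$.
No smoothness is assumed, so that skew, oscillating and sticky thresholds may occur
in any number and at unknown places. The estimator is built from the monotone
function with the largest sample autocorrelation and has no tuning parameter.
It recovers the speed measure at rate $T^{-1/2}$ and the scale function at rate
$T^{-1/2}+\Delta^{1/2}T^{-1/3}$. Under an ellipticity condition the same estimator
attains $T^{-1/2}+\Delta^{2/3}T^{-1/3}$. Both rates for the scale function are
minimax, at high, intermediate and low frequency. When $T\Delta^3$ is bounded we
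obtain, for every such diffusion, a functional central limit theorem governed by
the local time field. As an application, skewness and stickiness are estimated
consistently at every frequency, with unknown measurable drift and volatility.

\medskip\noindent\textbf{MSC 2020 codes:} 62M05; 62G20; 60J55; 60J60.

\noindent\textbf{Keywords:} general diffusion, scale function, speed measure,
stickiness, skewness, isotonic regression, minimax rate, local time approximation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ solve $\mathrm dX_t=b(X_t)\dd t+\sigma(X_t)\dd B_t$ and be observed at times
$0,\Delta,\dots,n\Delta=T$. When $b$ and $\sigma$ are smooth, they can be estimated
at optimal nonparametric rates, both for $\Delta\to0$ \cite{Hof} and, on a compact
interval with reflection, for fixed $\Delta$ \cite{GHR}. The rates and the bandwidths
depend on the smoothness and on the sampling regime.

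Many continuous strong Markov processes solve no such equation. They may spend
positive time at a point (stickiness), leave it preferentially on one side
(skewness), or change volatility abruptly (oscillation). Such points may be dense,
and the potential may be as rough as a Brownian path. Feller's theory describes all
these processes by a \emph{scale function} $s$ and a \emph{speed measure} $\mu$,
through the generator
\begin{equation}\label{gen}
 \frac{\mathrm d}{\mathrm d\mu}\frac{\mathrm d}{\mathrm ds}.
\end{equation}
In this paper we determine how well the pair $(s,\mu)$ can be estimated when no
regularity is assumed.

Let us review the closest results. Statistical work on singular diffusions has
concentrated on the parameters of a single threshold; see \cite{LMT} for skewness,
\cite{LP} for oscillation and \cite{AM2} for stickiness. Anagnostakis and Mazzonetto
\cite{AM}, whose paper is our starting point, allow the three features at one known
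threshold. They derive consistent high-frequency estimators from a local time
approximation. On the nonparametric side, Hansen, Scheinkman and Touzi \cite{HST}
identify a scalar diffusion from its invariant law and first eigenpair, and Chen,
Hansen and Scheinkman \cite{CHS} propose shape-preserving sieve approximations.
Gobet, Hoffmann and Rei\ss{} \cite{GHR} turn this identification into minimax
estimators for Sobolev coefficients; see \cite{NS} for a Bayesian counterpart.
Chorowski \cite{Cho} treats $\sigma\in H^1$, with either $T$ or $\Delta$ fixed and a
sieve dimension chosen accordingly. He leaves open both adaptation to the frequency
and joint asymptotics in $(\Delta,T)$. To our knowledge, no rate was known over the
class of all diffusions.

Our contributions are the following. The first eigenfunction of \eqref{gen} is always
monotone, and we show that this property can replace smoothness altogether. One
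estimator, which depends only on the ranks of the data, attains the rate
\[
 T^{-1/2}+\Delta^{1/2}T^{-1/3}
\]
for $s$, and no estimator does better. In particular, every diffusion is estimated
at rate $n^{-1/3}$ from low-frequency data, and at the parametric rate as soon as
$\Delta\lesssim T^{-1/3}$. The estimator adapts to ellipticity, where the minimax
rate is $T^{-1/2}+\Delta^{2/3}T^{-1/3}$. In the parametric regime it has a Gaussian
limit of the same form for all diffusions. Table~\ref{tab} compares the settings.

\begin{table}[ht]\centering\small
\begin{tabular}{llll}\toprule
Paper&Model&Sampling&Result\\\midrule
\cite{AM}&one known singular threshold&$T$ fixed&consistency\\
\cite{GHR}&$\sigma\in H^r$, $b\in H^{r-1}$, $r>1$&$\Delta$ fixed&minimax for $(b,\sigma)$\\
\cite{Cho}&$\sigma\in H^1$, $b$ bounded&$T$ or $\Delta$ fixed&minimax for $\sigma$\\
Present paper&arbitrary $(s,\mu)$ on $[0,1]$&$T\to\infty$, any $\Delta\le1$&minimax for $s$, CLT\\
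\bottomrule\end{tabular}
\caption{Estimation of scalar diffusions from discrete data.}\label{tab}
\end{table}

The estimator solves an eigenvalue problem on the cone of monotone functions, so its
first-order conditions are only inequalities. The central observation is that their
defect against the true eigenfunction is of second order and dominates their defect
against every regular test function. The inequalities can therefore be used as
equations. We do not treat unbounded state spaces or a fixed horizon.

Section~\ref{s2} fixes the notation, Section~\ref{s3} states the results and
Section~\ref{s4} discusses them. Section~\ref{s5} collects spectral estimates and a
local time approximation. The upper bound is proved in Section~\ref{s6} and the
remaining results in Section~\ref{s7}. Two uniform inequalities are proved in
Appendix~\ref{aA} and a transition kernel bound in Appendix~\ref{aB}.

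\section{Notions of convergence, notations, conventions}\label{s2}

\subsection{Scale and speed}

Let $I=[0,1]$, let $s$ be continuous and strictly increasing on $I$, and let $\mu$ be
a probability measure with support $I$. We denote by $X$ the stationary diffusion
with generator $-A$ given by \eqref{gen}, reflected at the endpoints. Every
conservative regular diffusion on $I$ without absorbing endpoint is of this form, and
$s$ is unique up to an additive constant. The number $R=s(1)-s(0)$ is the mean
duration of a round trip between the endpoints.

We use the following classical facts \cite{IM,CF}. The process is Feller and
reversible. Its Dirichlet form on $L^2(\mu)$ is $\cE(f,g)=\int f'g'\dd s$, where
$f'=\mathrm df/\mathrm ds$, on the space $H$ of $s$-absolutely continuous functions
with $\cE(f):=\cE(f,f)<\infty$. The operator $A$ has eigenvalues
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ and an orthonormal basis of
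eigenfunctions $u_k\in H$, with $u_0=1$. We write $\lambda=\lambda_1$ and $u=u_1$.
The transition operator $P=e^{-\Delta A}$ has the $\mu$-density
$p(x,y)=\sum_ke^{-\lambda_k\Delta}u_k(x)u_k(y)$.

\subsection{Notations}

We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$.
The norm $\|f\|_V$ is the sum of $\sup|f|$ and the total variation of $f$. For a
linear functional $N$, let $\|N\|_*=\sup\{|N(f)|:\|f\|_V\le1\}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{sob}
 \|f\|_\infty\le\sqrt{R\cE(f)},\qquad \|f\|_V\le2\sqrt{R\cE(f)}
 \qquad(f\in H,\ \mu(f)=0).
\end{equation}
Thus $\lambda\ge1/R$, and Parseval's identity for $\cE$ gives
\begin{equation}\label{green}
 \sum_{k\ge1}\frac{u_k(x)^2}{\lambda_k}\le R,\qquad
 \sum_{k\ge1}\frac{(u_k(x)-u_k(y))^2}{\lambda_k}=|s(x)-s(y)|,\qquad
 \sum_{k\ge1}\frac1{\lambda_k}\le R.
\end{equation}
The first series converges uniformly, by Dini's theorem.

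The data are $Y_i=X_{i\Delta}$, $0\le i\le n$, with filtration $(\mathcal F_i)$.
Let $Q$ be the law of $(Y_0,Y_1)$, and
\[
 Q_n=\frac1{2n}\sum_{i=1}^n\big(\delta_{(Y_{i-1},Y_i)}+\delta_{(Y_i,Y_{i-1})}\big).
\]
Its marginal is $\mu_n$, and $\ip fg_n=\mu_n(fg)$. We put $(f\otimes g)(x,y)=f(x)g(y)$.

\subsection{Convergence}

Fix $\Lambda\ge20$ and let
\[
 \cD=\{(s,\mu):R\le\Lambda,\ \lambda\le\Lambda\},\qquad
 \Dell=\{(s,\mu)\in\cD:\ \mathrm ds\le\Lambda\dd\mu\}.
\]
The class $\cD$ only fixes the time scale, and every diffusion belongs to it for some
$\Lambda$. The class $\Dell$ still allows all three kinds of thresholds.

Fix $a\in(0,1/4]$. As in \cite{GHR,Cho}, the loss excludes the extreme part of the
state space. Let $I_a=\{x:\mu([0,x])\ge a,\ \mu([x,1])\ge a\}=[x_-,x_+]$ and
\[
 \|f\|_a^2=\inf_{c\in\mathbb R}\int_{I_a}(f-c)^2\dd\mu .
\]
Unless the diffusion is said to be fixed, it may vary with $n$ inside $\cD$. The
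symbols $\OP$, $\oP$ and ``w.h.p.'' (with probability tending to one) are therefore
uniform over $\cD$. The constants $c,C>0$ do not depend on $n$, $\Delta$ or the
element of $\cD$.

\section{Main results}\label{s3}

\subsection{The estimator}

Let $\mathcal M_n$ be the set of nondecreasing right-continuous step functions $f$
that jump only at observations other than the smallest one and satisfy $\mu_n(f)=0$,
$\mu_n(f^2)=1$. On this set, $Q_n(f\otimes f)$ is the sample autocorrelation of
$(f(Y_i))_i$. Let $\kappa_n^{\rm rank}=Q_n(F_n\otimes F_n)/\mu_n(F_n^2)$ be that of the
centred ranks $F_n(x)=\frac12\int\operatorname{sgn}(x-y)\,\mu_n(\mathrm dy)$.

\begin{definition}
A function $\hu\in\mathcal M_n$, with $\hk=Q_n(\hu\otimes\hu)$, is \emph{admissible}
if $\hk\ge\kappa_n^{\rm rank}$ and
\begin{equation}\label{kkt}
 Q_n(\hu\otimes\varphi)\le\hk\ip{\hu}{\varphi}_n
 \quad\text{for every nondecreasing }\varphi .
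\end{equation}
\end{definition}

Every maximizer of $Q_n(f\otimes f)$ over $\mathcal M_n$ is admissible: differentiate
the autocorrelation of $\hu+t\varphi$ at $t=0+$. Given any admissible $\hu$, define
\begin{equation}\label{est}
 \hat\lambda=-\frac{\log\hk}\Delta,\qquad
 \hat w(z)=\hat\lambda\,\mu_n(\hu\one_{[z,1]}),\qquad
 \hat s(x)=\int_{(0,x]}\frac{\mathrm d\hu(z)}{\hat w(z)} .
\end{equation}
The integral is a finite sum. If all observations coincide or $\hk\le0$, we set the
estimators to zero. Otherwise $\hk<1$ and $\hat w>0$ at the jumps of $\hu$.

\subsection{Minimax rates}

\begin{condition}\label{cond}
$\Delta=\Delta_n\in(0,1]$, $T=n\Delta\to\infty$ and $\log n=O(T^{1/8})$.
\end{condition}

The last requirement holds if $\Delta\ge1/T$. If $\Delta<1/T$, it holds after keeping
one observation in $\lceil1/(T\Delta)\rceil$, and the rates below remain $T^{-1/2}$.
The resolution of the sample is measured by
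\[
 \sigma_\Delta^2=\Delta+\sup_x\E_x\big[(s(X_\Delta)-s(x))^2\big].
\]

\begin{theorem}\label{upper}
Under Condition~\ref{cond}, uniformly over $\cD$,
\begin{align*}
 |\hat\lambda-\lambda|+\|\mu_n-\mu\|_*&=\OP(T^{-1/2}),\\
 \|\hu-u\|+\|\hat s-s\|_a&=\OP(r_n),\qquad
 r_n=T^{-1/2}+\Delta^{1/2}(\sigma_\Delta/T)^{1/3},
\end{align*}
where $u$ is chosen nondecreasing. Moreover, $\sigma_\Delta\le C$ on $\cD$ and
$\sigma_\Delta\le C\sqrt\Delta$ on $\Dell$.
\end{theorem}

\begin{theorem}\label{lower}
There are $c,T_0>0$ such that, for all $\Delta\in(0,1]$ and $T=n\Delta\ge T_0$,
\begin{align*}
 \inf_{\tilde s}\sup_{\cD}\ &
 \PP\big(\|\tilde s-s\|_a\ge c(T^{-1/2}+\Delta^{1/2}T^{-1/3})\big)\ge c,\\
 \inf_{\tilde s}\sup_{\Dell}\ &
 \PP\big(\|\tilde s-s\|_a\ge c(T^{-1/2}+\Delta^{2/3}T^{-1/3})\big)\ge c,
\end{align*}
where the infima run over all estimators based on $Y_0,\dots,Y_n$.
\end{theorem}

Hence $\hat s$ is rate optimal over both classes at every frequency, with no
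logarithmic loss.

\subsection{Local time and the central limit theorem}

Consider the statistics
\[
 L_n(y)=\frac1n\sum_{i=0}^{n-1}p(Y_i,y),\qquad g_n=\sqrt T\,(L_n-1).
\]
The first is a normalized local time approximation of the kind studied in
\cite{Jac,AM}, with the transition density as test function. It appears in the
analysis only. Let $W$ be a standard Brownian motion, take $s(0)=0$, and put
$G=\sqrt2\,\big(W\circ s-\mu(W\circ s)\big)$.

\begin{theorem}\label{clt}
Fix a diffusion. Assume Condition~\ref{cond} and $T\Delta^3\sigma_\Delta^2\to0$. Then
$g_n\to G$ in law in $L^2(\mu+\mathrm ds)$, and
\[
 \Big\|\sqrt T(\hat s-s)+\int_0^\cdot g_n\dd s\Big\|_a
 +\big\|\sqrt T(\mu_n-\mu)-g_n\mu\big\|_*=\oP(1).
\]
In particular, $\sqrt T(\hat s-s,\mu_n-\mu)$ converges in law to
$\big(-\int_0^\cdot G\dd s,\ G\mu\big)$.
\end{theorem}

By the Feller property, $\sigma_\Delta\to0$ as $\Delta\to0$. The last hypothesis thus
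holds for every diffusion if $T\Delta^3$ is bounded, and on $\Dell$ if $T\Delta^4\to0$.

\subsection{Parameter estimation}

Suppose that, near a given $\zeta\in(0,1)$, the process solves the threshold system
of \cite{AM},
\[
 \mathrm dX_t=\one_{\{X_t\ne\zeta\}}\big(b(X_t)\dd t+\sigma(X_t)\dd B_t\big)
 +\beta\dd L^\zeta_t,\qquad \one_{\{X_t=\zeta\}}\dd t=\rho\dd L_t^\zeta .
\]
Here $L^\zeta$ is the symmetric local time, $|\beta|<1$, $\rho\ge0$, and
$b,\sigma,1/\sigma$ are bounded and measurable. By this we mean that, near $\zeta$ and
for some $c_0>0$,
\begin{equation}\label{sos}
 \mathrm ds=\frac{2\dd x}{c_0\Phi},\qquad
 \mu=c_0\Big(\frac{\Phi}{\sigma^2}\dd x+\rho\delta_\zeta\Big),\qquad
 \Phi(x)=\big(1+\beta\operatorname{sgn}(x-\zeta)\big)e^{\int_\zeta^x2b/\sigma^2}.
\end{equation}
Elsewhere the diffusion is arbitrary. With $h=T^{-1/5}$, let
\[
 \hat d_\pm=h^{-2}\int_0^h\big|\hat s(\zeta\pm(x+h))-\hat s(\zeta\pm x)\big|\dd x .
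\]

\begin{proposition}\label{param}
For a fixed diffusion satisfying \eqref{sos}, under Condition~\ref{cond},
\[
 \frac{\hat d_--\hat d_+}{\hat d_-+\hat d_+}\to\beta,\qquad
 \mu_n(\{\zeta\})\frac{\hat d_-\hat d_+}{\hat d_-+\hat d_+}\to\rho
 \qquad\text{in probability.}
\]
\end{proposition}

\section{Discussion, related statistics, and extensions}\label{s4}

\subsection{Related statistics and computation}

Maximizing a correlation over monotone transformations goes back to Kimeldorf and
Sampson \cite{KS}. Alternating algorithms for such problems are studied in \cite{BF},
and maximal autocorrelation is used to find slow modes in molecular dynamics
\cite{NN}. The exponent $1/3$ is that of isotonic regression \cite{Zha}. Under
continuous observation, Gaussian limits for the local time field are established in
\cite{VZ}.

The maximization is not a convex program, but our theorems hold for every admissible
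point. Let $P_n$ be the self-adjoint contraction of $L^2(\mu_n)$ with
$\ip f{P_ng}_n=Q_n(f\otimes g)$. Start from the normalized ranks, and repeatedly
replace $f$ by the normalized isotonic regression of $f+P_nf$. This step maximizes
$g\mapsto\ip g{f+P_nf}_n$ over $\mathcal M_n$. As $1+P_n$ is positive semidefinite,
the autocorrelation increases by at least twice the gain in this linear form. The gain
therefore vanishes at any limit point, which is \eqref{kkt}. Thus limit points are
admissible. We give no bound on the number of iterations.

\subsection{Scope and open questions}

Stationarity is not essential in Theorem~\ref{upper}. By \eqref{green}, the law of
$X_1$ has a density bounded by $1+R$ for any starting point, so it suffices to discard
one unit of time. A growing horizon is essential, since a Girsanov change of drift
modifies $s$ and gives an equivalent law on bounded time intervals. Our results
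therefore complement the fixed-horizon results of \cite{AM} and do not contain them.
Unbounded state spaces, the loss with $a=0$, and the limit law of $\hat s$ for fixed
$\Delta$ remain open.

\section{Preliminary results on general diffusions}\label{s5}

Condition~\ref{cond} is in force in Sections~\ref{s5} and~\ref{s6} and in
Appendix~\ref{aA}.

\subsection{The first eigenfunction}

For a probability measure $\pi$ on $I$, put $m_\pi(z)=\min\{\pi([0,z)),\pi([z,1])\}$,
and let $m=m_\mu$. If $f$ is nondecreasing and $\pi(f)=0$, then
\begin{equation}\label{conc}
 \pi(f\one_{[z,1]})\ge\tfrac12m_\pi(z)\,\pi(|f|).
\end{equation}
Indeed, if $q$ is the quantile function of $\pi$, then $t\mapsto\int_t^1f\circ q$ is
concave, vanishes at $0$ and $1$, and has maximum $\pi(|f|)/2$.

If $\varphi$ is a finite combination of eigenfunctions, the identity
$\cE(\varphi,f)=\ip{A\varphi}f$ gives
\begin{equation}\label{flux}
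 \varphi'(z)=\mu(\one_{[z,1]}A\varphi),\qquad
 |\varphi'(z)|\le\|A\varphi\|_\infty m(z)\qquad\mathrm ds\text{-a.e.}
\end{equation}
In particular, $u'=w$, where $w(z)=\lambda\mu(u\one_{[z,1]})$. This is the identity of
\cite{HST}, and \eqref{est} is its empirical version. The gap estimate below is a cone
contraction argument in the style of Birkhoff and Hopf.

\begin{lemma}\label{eig}
One can choose $u$ nondecreasing. On $\cD$ we then have $\|u\|_\infty\le\Lambda$,
$m/(2\Lambda^2)\le w\le\Lambda^2m$ and $\lambda_2-\lambda\ge c$.
\end{lemma}

\begin{proof}
Replacing $u$ by $\int_0^\cdot|u'|\dd s$ preserves the energy and does not decrease the
variance, so the Rayleigh quotient has a nondecreasing minimizer. By \eqref{sob},
$\|u\|_\infty\le\Lambda$, whence $\mu(|u|)\ge1/\Lambda$. The bounds on $w$ follow from
this and \eqref{conc}.

By \eqref{flux}, $\theta=\operatorname{ess\,sup}|u_2'|/u'$ lies in $(0,\infty)$. The
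functions $f=\theta u\pm u_2$ are nondecreasing and centred, and
$\mu(|f|)\ge\ip fu/\Lambda=\theta/\Lambda$. Hence
\[
 \frac{\theta u'(z)}\lambda\pm\frac{u_2'(z)}{\lambda_2}=\mu(f\one_{[z,1]})
 \ge\frac{\theta m(z)}{2\Lambda}\ge\frac{\theta u'(z)}{2\Lambda^3}.
\]
The definition of $\theta$ yields $1/\lambda-1/\lambda_2\ge1/(2\Lambda^3)$. We conclude
using $\lambda\ge1/\Lambda$.
\end{proof}

\subsection{Bounds on the semigroup}

The operator $A_\Delta=(1-P)/\Delta$ has eigenvalues
$\ell_k=(1-e^{-\lambda_k\Delta})/\Delta$. Put $\ell=\ell_1$ and
$\cE_\Delta(f,g)=\ip f{A_\Delta g}$. By Lemma~\ref{eig} and $\Delta\le1$,
\begin{equation}\label{gap}
 \ell_k\ge\tfrac12\min(\lambda_k,1/\Delta),\qquad \ell_k-\ell\ge c\ell_k\quad(k\ge2).
\end{equation}
The spectral theorem gives $\cE_\Delta(f)\le\cE(f)$ on $H$, with convergence as
$\Delta\to0$, and
\begin{equation}\label{smooth}
 \cE(Pf)\le\cE_\Delta(f),\qquad \|f-Pf\|^2\le\Delta\cE_\Delta(f)
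 \qquad(f\in L^2(\mu)).
\end{equation}
From \eqref{green},
\begin{equation}\label{ker}
 p\le1+R/\Delta,\qquad |p(x,y)-p(x,y')|\le\Delta^{-1}\sqrt{R|s(y)-s(y')|}.
\end{equation}

\subsection{A uniform local time approximation}

We have $g_n=\sum_{k\ge1}g_{n,k}u_k$ with
$g_{n,k}=\sqrt Te^{-\lambda_k\Delta}n^{-1}\sum_{i<n}u_k(Y_i)$. Summing the geometric
covariances gives
\begin{equation}\label{var}
 \E[g_{n,j}g_{n,k}]=0\quad(j\ne k),\qquad \E[g_{n,k}^2]\le2/\lambda_k,
 \qquad\text{so that }\E\|g_n\|^2\le2R .
\end{equation}

\begin{lemma}\label{lt}
For each $\eps\in(0,1/2)$, the event $\Omega_\eps=\{\|L_n-1\|_\infty\le\eps\}$ holds
w.h.p. For every Borel $h:I^2\to[0,1]$ and $x\ge1$,
\begin{equation}\label{bern}
 \PP\Big(\Omega_\eps,\ \Big|\sum_{i=1}^nh(Y_{i-1},Y_i)-nQ(h)\Big|
 >C\Big(\eps nQ(h)+\frac x\eps\Big)\Big)\le4e^{-x},
\end{equation}
where $C$ is absolute.
\end{lemma}

\begin{proof}
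Fix $y$ and write $p_y=p(\cdot,y)$. The function
$\varphi=\sum_{k\ge1}(e^{\lambda_k\Delta}-1)^{-1}u_k(y)u_k$ solves $(1-P)\varphi=p_y-1$,
and $|\varphi|\le R/\Delta$. Let $\psi=1+\theta\varphi$ with $\theta=\pm\eps\Delta/R$.
Then $|\psi-1|\le\eps$ and $P\psi=\psi-\theta(p_y-1)\le\psi e^{-\theta(p_y-1)/\psi}$.
Therefore $\psi(Y_j)\exp(\theta\sum_{i<j}\frac{p_y-1}\psi(Y_i))$ is a supermartingale,
and
\[
 \PP\Big(\Big|\sum_{i<n}\frac{p_y-1}\psi(Y_i)\Big|>\eps n\Big)\le4e^{-\eps^2T/R}.
\]
Since $p_y\ge0$, we have $|L_n(y)-1|\le C\eps$ off this event. By \eqref{ker}, it is
enough to control $L_n$ at $C(n/\eps)^2$ points. As $\log n=o(T)$ and $\eps$ is
arbitrary, the first claim follows.

Let $S$ be a sum of adapted $[0,1]$-valued variables and $\bar S$ its compensator.
The bound $\E\exp(\theta S-(e^\theta-1)\bar S)\le1$, with $\theta=\pm\eps$, gives
$|S-\bar S|\le\eps\bar S+x/\eps$ with probability at least $1-2e^{-x}$. Apply this to
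$\sum_ih(Y_{i-1},Y_i)$, whose compensator is $\sum_{i<n}g(Y_i)$ with
$g(y)=\E_y[h(y,Y_1)]$. Apply it again to $\sum_{i=1}^ng(Y_i)$, which differs from the
last sum by at most one and has compensator $n\mu(gL_n)$. On $\Omega_\eps$ this is
within $\eps nQ(h)$ of $nQ(h)$.
\end{proof}

\subsection{Uniform bounds over functions of bounded variation}

The next two lemmas are proved in Appendix~\ref{aA}.

\begin{lemma}\label{iso}
For each $\eps\in(0,1/2)$ there is $C_\eps$ such that, w.h.p., the following hold.
\begin{enumerate}
\item[(a)] For all intervals $S,S'$, one has
$|(Q_n-Q)(S\times S')|\le\eps Q(S\times S')+C_\eps(\log n)/n$.
\item[(b)] For all $f$ of bounded variation, and $h(x,y)=f(x)$ or $h(x,y)=f(x)-f(y)$,
\[|(Q_n-Q)(h^2)|\le\eps Q(h^2)+C_\eps\|f\|_V^2(\log n)/n.\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{mart}
Let $h:I^2\to[-1,1]$ satisfy $Q(h^2)\le\Delta$, and let $\iota\in\{0,1\}$, $b\ge1$. Put
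\[
 N(f)=\frac1T\sum_{i=1}^n\big(H_i-\E[H_i|\mathcal F_{i-1}]\big),\qquad
 H_i=f(Y_{i-1+\iota})h(Y_{i-1},Y_i),
\]
and $\nu(S)=\mu(S)+\Delta^{-1}\E[\one_S(Y_\iota)h(Y_0,Y_1)^2]$. There is a random
variable $Z$ with $\E[Z^2;\Omega_{1/4}]\le C$ such that, for all $f$ of bounded
variation,
\[
 |N(f)|\le Z\Big\{\frac b{\sqrt T}\|f\|_{L^2(\nu)}
 +\Big(\frac1{b\sqrt T}+\frac{\log^2n}T\Big)\|f\|_V\Big\}.
\]
\end{lemma}

The empirical counterpart of $\cE_\Delta$ is
\[
 \cE_n(f,g)=\frac{\ip fg_n-Q_n(f\otimes g)}\Delta
 =\frac1{2\Delta}\int(f(x)-f(y))(g(x)-g(y))\dd Q_n .
\]
It admits the decomposition
\begin{equation}\label{dec}
 \cE_n(f,\varphi)=\ip f{A_\Delta\varphi}_n-M^\varphi(f),\qquad
 M^\varphi(f)=\frac1\Delta\int f(x)\big(\varphi(y)-P\varphi(x)\big)\dd Q_n .
\end{equation}
Let $\vartheta=(\sigma_\Delta/T)^{1/3}+T^{-1/2}\log n$. Since
$\Delta\le\sigma_\Delta^2\le1+R^2$, Condition~\ref{cond} gives
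\begin{equation}\label{theta}
 \vartheta\le CT^{-1/3},\qquad
 \frac{\Delta\log^2n}T\le CT^{-1/4}\big(\Delta(\sigma_\Delta/T)^{2/3}\big)^{3/4},
 \qquad \Delta\vartheta^2\le Cr_n^2 .
\end{equation}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] There is an event $\Omega^\circ$, holding w.h.p., such that
$\E[\|M^\varphi\|_*^2;\Omega^\circ]\le C\cE(\varphi)/T$ for all $\varphi\in H$.
\item[(b)] $\|\mu_n-L_n\mu\|_*=\OP(n^{-1/2})$ and $\|\mu_n-\mu\|_*=\OP(T^{-1/2})$.
\item[(c)] If $|\varphi'|\le C$, then
$|M^\varphi(f)|\le\OP(1)\big(\vartheta\,\cE_\Delta(f)^{1/2}+\vartheta^2\|f\|_V\big)$,
simultaneously for all $f$ with $\mu(f)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $h(x,y)=\varphi(y)-P\varphi(x)$. Then $h^2\le R\cE(\varphi)$ and
$Q(h^2)\le2\Delta\cE(\varphi)$. After normalizing $h$, the functional $M^\varphi$ is the
average of $N$, with $\iota=0$, and of its analogue for the reversed sample, which has
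the same law. Let $\Omega^\circ$ be the intersection of $\Omega_{1/4}$ and its
reversal. Taking $b=1$ proves (a).

For (b), take $h=\sqrt\Delta$, $\iota=1$ and $b=1$. Then
$\sqrt\Delta N(f)=n^{-1}\sum_{i=1}^nf(Y_i)-\mu(fL_n)$, which gives the first bound. The
second follows from \eqref{var}.

For (c), we have $\E_x[h(x,Y_1)^2]\le C\sigma_\Delta^2$, so
$\nu\le C\sigma_\Delta^2\Delta^{-1}\mu$. By \eqref{smooth} and \eqref{sob},
\[
 \|f-Pf\|_{L^2(\nu)}\le C\sigma_\Delta\cE_\Delta(f)^{1/2},\qquad
 \|Pf\|_V\le C\cE_\Delta(f)^{1/2}.
\]
Apply (a) to $Pf$, and Lemma~\ref{mart} with $b=(T/\sigma_\Delta^4)^{1/6}$ to $f-Pf$.
\end{proof}

\section{Proof of the upper bound, Theorem~\ref{upper}}\label{s6}

Put $\hl=(1-\hk)/\Delta\ge0$ and $B(f,g)=\cE_n(f,g)-\hl\ip fg_n$. Condition \eqref{kkt}
and the definition of $\hk$ read
\begin{equation}\label{B}
 B(\hu,\varphi)\ge0\quad\text{for nondecreasing }\varphi,\qquad B(\hu,1)=B(\hu,\hu)=0 .
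\end{equation}
Call $D=B(\hu,u)\ge0$ the \emph{defect}. If $\varphi$ is a finite combination of
eigenfunctions, then $2\Lambda^2\|A\varphi\|_\infty u\pm\varphi$ is nondecreasing, by
\eqref{flux} and Lemma~\ref{eig}. Therefore
\begin{equation}\label{key}
 |B(\hu,\varphi)|\le2\Lambda^2\|A\varphi\|_\infty\,D .
\end{equation}
The proof has four steps.
\begin{enumerate}
\item We show that $\hu$ is bounded, although no bound is imposed (Lemma~\ref{apriori}).
\item We bound the energy of the error together with $D$ (Lemma~\ref{energy}).
\item We use \eqref{key} to improve the bound at low spatial frequencies
(Lemma~\ref{dual}), as in the Aubin--Nitsche argument for finite elements.
\item We pass from $\hu$ to $\hat s$ by integration by parts.
\end{enumerate}

\subsection{A priori bounds}

\begin{lemma}\label{apriori}
W.h.p., $\hk\ge c$, $\|\hu\|_V\le C$ and $\ip\hu u_n\ge c$. Moreover,
$\hl\le\ell+\OP(T^{-1/2})$.
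\end{lemma}

\begin{proof}
Let $F(x)=\frac12\int\operatorname{sgn}(x-y)\,\mu(\mathrm dy)$. By Lemma~\ref{iso}(a),
$Q_n(F_n\otimes F_n)=\ip F{PF}+\oP(1)$. Also $\ip F{PF}\ge e^{-\lambda}\ip Fu^2$ and
$\ip Fu=\frac14\iint|u(x)-u(y)|\dd\mu\dd\mu\ge1/(4\Lambda)$. Hence
$\hk\ge\kappa_n^{\rm rank}\ge c_1$ w.h.p., for a constant $c_1\in(0,1)$.

Let $K=\|\hu\|_\infty$, so that $\|\hu\|_V\le3K$. By Lemma~\ref{iso}(b), \eqref{sob} and
\eqref{smooth}, w.h.p.
\begin{equation}\label{Pu}
 \|P\hu\|_\infty\le\|\hu\|+\sqrt{R\cE_\Delta(\hu)}
 \le C(1+\hl)^{1/2}+CK\sqrt{(\log n)/T}.
\end{equation}
The function $\hu$ is a constant plus a positive combination of the indicators of its
upper level sets $S$. By \eqref{B}, each of them satisfies $B(\hu,\one_S)=0$, that is,
\begin{equation}\label{level}
 \hk\,\mu_n(\hu\one_S)=Q_n(\one_S\otimes\hu).
\end{equation}
Take $\eps=c_1^2/24$ in Lemma~\ref{iso} and put $\eps_n=C_\eps(\log n)/(\eps n)$. Let $t$
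be the largest value of $\hu$ such that $S=\{\hu\ge t\}$ has $\mu(S)>\eps_n$. By
Lemma~\ref{iso}(a), $\mu_n(S)\ge\mu(S)/2$ and
$Q_n(\one_S\otimes\hu)\le\mu(S)(\|P\hu\|_\infty+6\eps K)$. Thus \eqref{level} gives
\[
 \hk t\le2\|P\hu\|_\infty+12\eps K .
\]
Let $S^*$ be the largest interval containing $1$ with $\mu(S^*)\le\eps_n$, or the empty
set if there is none. By \eqref{ker}, two consecutive observations fall in $S^*$ with
probability at most $n(1+R/\Delta)\eps_n^2\to0$. Since $\{\hu>t\}\subset S^*$, w.h.p.\
every observation with $\hu>t$ has neighbours in time with $\hu\le t$. If $\max\hu>t$,
then \eqref{level} for the top level set gives $\hk\max\hu\le t$. This inequality is
trivial if $\max\hu=t$. The same argument applies to $\min\hu$, so
$c_1^2K\le2\|P\hu\|_\infty+12\eps K$. With \eqref{Pu}, we get $K^2\le C(1+\hl)$ w.h.p.

Next, $\mu_n(|\hu|)\ge1/K$ and $\int m\dd u\ge\Lambda^{-2}\cE(u)\ge\Lambda^{-3}$. By
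\eqref{conc} and Corollary~\ref{cor}(b), w.h.p.
\[
 \ip\hu u_n=\int\mu_n(\hu\one_{[z,1]})\dd u(z)\ge\frac1{2K}\int m_{\mu_n}\dd u\ge\frac cK .
\]
Finally, \eqref{dec} gives
\begin{equation}\label{D}
 0\le D=(\ell-\hl)\ip\hu u_n-M^u(\hu).
\end{equation}
Therefore $\hl-\ell\le CK^2\|M^u\|_*\le(1+\hl)\OP(T^{-1/2})$. This yields the bound on
$\hl$, and then $K\le C$ w.h.p.
\end{proof}

\subsection{The energy estimate}

Write $\hu=\alpha_0+\alpha_1u+e$ with $\ip e1=\ip eu=0$. By Lemma~\ref{apriori} and
Corollary~\ref{cor}(b), we have $\|e\|_V\le C$ and $c\le\alpha_1\le C$ w.h.p., while
$\alpha_0$, $\mu_n(e)$ and $\ip ue_n$ are $\OP(T^{-1/2})$.

\begin{lemma}\label{energy}
$\cE_\Delta(e)+D=\OP(\vartheta^2)$ and $|\hl-\ell|+|\alpha_1-1|=\OP(T^{-1/2})$.
\end{lemma}

\begin{proof}
By \eqref{D}, $|\hl-\ell|\le CD+\OP(T^{-1/2})$. By \eqref{B}, $B(\hu,e)=-\alpha_1D$.
Expanding $\hu$ and using \eqref{dec},
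\begin{align*}
 B(e,e)+\alpha_1D&=\alpha_1M^u(e)+\alpha_1(\hl-\ell)\ip ue_n+\alpha_0\hl\mu_n(e)\\
 &=\alpha_1M^u(e)+\OP(T^{-1/2})D+\OP(T^{-1}).
\end{align*}
We have $\|e\|^2\le\cE_\Delta(e)/\ell_2$, and $\hl\le(1-c)\ell_2$ w.h.p.\ by
\eqref{gap}. For a small fixed $\eps$, Lemma~\ref{iso}(b) thus gives, w.h.p.,
\[
 B(e,e)\ge(1-\eps)\cE_\Delta(e)-(1+\eps)\hl\|e\|^2-C\frac{\log n}T
 \ge c\,\cE_\Delta(e)-C\vartheta^2 .
\]
By Corollary~\ref{cor}(c),
$\cE_\Delta(e)+D\le\OP(1)(\vartheta\cE_\Delta(e)^{1/2}+\vartheta^2)$. This proves the first
claim, and hence the bound on $\hl$. The bound on $\alpha_1$ follows from
$1=\mu_n(\hu^2)=\alpha_0^2+\alpha_1^2+\|e\|^2+\OP(T^{-1/2})$.
\end{proof}

\subsection{The duality estimate}

Let $e_k=\ip e{u_k}$ and $\tau_j=\sum_{k\ge j}1/\lambda_k$.

\begin{lemma}\label{dual}
For $j\ge2$ and $\eps\in(0,1/2)$,
\begin{equation}\label{tail}
 \sum_{k\ge j}e_k^2\le2\eps\|e\|^2+\OP(\tau_j/T)+\OP(\vartheta^3+\Delta\vartheta^2),
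\end{equation}
where the first $\OP$ is uniform in $j$ and $\eps$. Consequently,
$\|\hu-u\|=\OP(r_n)$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{k\ge j:\lambda_k\le1/\Delta\}$ and
\[
 g=\sum_{k\in\mathcal K}e_ku_k,\qquad
 \varphi=\sum_{k\in\mathcal K}\frac{e_ku_k}{\ell_k-\hl}.
\]
By \eqref{gap}, $\ell_k-\hl\ge c\lambda_k$ on $\mathcal K$ w.h.p. Then \eqref{sob} gives
\[
 \|A\varphi\|_\infty^2\le R\cE(A\varphi)\le C\sum_{k\in\mathcal K}\lambda_ke_k^2
 \le C\cE_\Delta(e),\qquad \|\varphi\|_V^2\le C\tau_j\|g\|^2 .
\]
By \eqref{key} and Lemma~\ref{energy}, $B(\hu,\varphi)=\OP(\vartheta^3)$. On the other
hand, $(A_\Delta-\hl)\varphi=g$, so \eqref{dec} yields
\[
 B(\hu,\varphi)=\ip eg_n-M^\varphi(e)
 +\alpha_1(\ell-\hl)\ip u\varphi_n-\alpha_1M^u(\varphi)-\alpha_0\hl\mu_n(\varphi).
\]
The last three terms are $\OP(T^{-1/2})\|\varphi\|_V$. By the Cauchy--Schwarz inequality
and Corollary~\ref{cor}(a),
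\[
 |M^\varphi(e)|\le C\|g\|\Big(\sum_{k\ge j}\frac{\|M^{u_k}\|_*^2}{\lambda_k^2}\Big)^{1/2}
 =\|g\|\,\OP\big(\sqrt{\tau_j/T}\big).
\]
Since $\|g\|_V\le C\cE_\Delta(e)^{1/2}\le C$ w.h.p., Lemma~\ref{iso}(b) applied to
$e\pm g$ gives $\ip eg_n\ge\|g\|^2-\eps\|e\|^2-C_\eps\Delta\vartheta^2$. Altogether,
\[
 \|g\|^2\le\eps\|e\|^2+\|g\|\,\OP\big(\sqrt{\tau_j/T}\big)
 +\OP(\vartheta^3+\Delta\vartheta^2).
\]
The remaining frequencies satisfy
$\sum_{\lambda_k>1/\Delta}e_k^2\le2\Delta\cE_\Delta(e)=\OP(\Delta\vartheta^2)$, and
\eqref{tail} follows. Taking $j=2$, $\eps=1/4$ and using \eqref{theta}, we obtain
$\|e\|=\OP(r_n)$. The coefficients $\alpha_0$ and $\alpha_1$ were estimated above.
\end{proof}

\subsection{From the eigenfunction to the scale function}

Since $\hat\lambda=-\Delta^{-1}\log(1-\Delta\hl)$ and $\hk\ge c$ w.h.p.,
Lemma~\ref{energy} gives $\hat\lambda-\lambda=\OP(T^{-1/2})$. Hence
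$\|\hat w-w\|_\infty=\OP(r_n)$. We may assume $x_-<x_+$. On $(x_-,x_+]$ we have $w\ge c$,
by Lemma~\ref{eig}. Up to an additive constant, for $x\in I_a$,
\begin{equation}\label{split}
 \hat s(x)-s(x)=\int_{(x_-,x]}\Big(\frac1{\hat w}-\frac1w\Big)\dd\hu
 +\int_{(x_-,x]}\frac1w\dd(\hu-u).
\end{equation}
The first term is uniformly $\OP(r_n)$.

For the second, let $\chi$ be left-continuous on $(x_-,x_+]$, with
$\mathrm d\chi=\dot\chi\dd\mu$ on $(x_-,x_+)$, and set $\chi(x_-)=\chi(x_-+)$. For a
right-continuous $f$ of bounded variation, Fubini's theorem gives
\begin{equation}\label{ibp}
 \int_{(x_-,x]}\chi\dd f=\mathcal T_\chi f(x)-\chi(x_-)f(x_-),\qquad
 \mathcal T_\chi f(x):=\chi(x)f(x)-\int_{(x_-,x)}f\dot\chi\dd\mu .
\end{equation}
Clearly $\|\mathcal T_\chi f\|_a\le(\|\chi\|_\infty+\|\dot\chi\|)\|f\|$. As
$\mathrm dw=-\lambda u\dd\mu$, both $\chi=1/w$ and $\dot\chi$ are bounded. Thus
$\|\hat s-s\|_a=\OP(r_n)$.

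It remains to bound $\sigma_\Delta$ on $\Dell$. There, $s(X)$ is a Brownian motion with
generator $\mathrm d^2/\mathrm dy^2$, reflected on $s(I)$ and run with a clock bounded by
$\Lambda t$. Reflection can only decrease the squared distance from the starting point,
so It\^o's formula and optional stopping give $\sigma_\Delta^2\le(1+2\Lambda)\Delta$.
\qed

\section{Proofs of the remaining results}\label{s7}

\subsection{The central limit theorem, Theorem~\ref{clt}}

Since $\sigma_\Delta^2\ge\Delta$, the hypothesis implies $\Delta\to0$, and so
$\sigma_\Delta\to0$. With \eqref{theta}, it follows that
$T(\vartheta^3+\Delta\vartheta^2)\to0$. The expansion of $\mu_n$ is
Corollary~\ref{cor}(b).

\emph{Step 1: convergence of $g_n$.} Let $\xi_i^k=u_k(Y_i)-Pu_k(Y_{i-1})$. These are
bounded martingale differences, and
$g_{n,k}=e^{-\lambda_k\Delta}(\ell_k\sqrt T)^{-1}\sum_i\xi_i^k+O(T^{-1/2})$. For a finite
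combination $\xi_i=\sum_kt_k\xi_i^k$, we have $n\E[\xi_1^2]/T\to2\sum_kt_k^2\lambda_k$. By
\eqref{bern} with $x=\sqrt T$, the sum $T^{-1}\sum_i\xi_i^2$ has the same limit in
probability. The martingale central limit theorem shows that the $g_{n,k}$ converge
jointly to independent $\mathcal N(0,2/\lambda_k)$ variables. By \eqref{var} and
\eqref{green}, the tails of the series are uniformly small in $L^2(\mu+\mathrm ds)$. The
limit is a centred Gaussian field with zero $\mu$-mean and increment variance
$2|s(x)-s(y)|$, so it has the law of $G$.

\emph{Step 2: the empirical energy.} We claim that, for $\varphi=u_k$ with $k\ge0$ fixed,
\begin{equation}\label{En}
 \cE_n(u,\varphi)=\ell\ip u\varphi+T^{-1/2}\int u'\varphi'g_n\dd s+\oP(T^{-1/2}).
\end{equation}
Write $\nabla f=f(Y_1)-f(Y_0)$ and $q(x)=\E_x[\nabla u\nabla\varphi]/(2\Delta)$, so that
$\mu(q)=\ell\ip u\varphi$. Elementary algebra and reversibility give, for $f\in H$,
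\begin{gather*}
 \frac{\E[(\nabla u)^4]}{2\Delta}=4\cE_\Delta(u^3,u)-3\cE_\Delta(u^2)\to0,\\
 2\mu(qf)=\cE_\Delta(fu,\varphi)+\cE_\Delta(f\varphi,u)-\cE_\Delta(f,u\varphi)
 \to2\int fu'\varphi'\dd s .
\end{gather*}
Compensate twice, as in Lemma~\ref{lt}. Then $\cE_n(u,\varphi)-\mu(qL_n)$ is $O(1/T)$ plus
two martingale sums. Since $|\nabla\varphi|\le C_k|\nabla u|$, their variances are
$O(\E[(\nabla u)^4]/(T\Delta))=o(1/T)$. The signed measures $\pi_n=q\mu-u'\varphi'\dd s$
have bounded total variation, and $\pi_n(u_j)\to0$ for each $j$. Hence
$\E[\pi_n(g_n)^2]\le2\sum_j\pi_n(u_j)^2/\lambda_j\to0$, by the uniform convergence in
\eqref{green}. This proves \eqref{En}.

\emph{Step 3: the limiting equation.} Put $v_n=\sqrt T(\hu-u)$ and
$\gamma_n=\sqrt T(\hat\lambda-\lambda)=\sqrt T(\hl-\ell)+\oP(1)$. By \eqref{tail}, $(v_n)$
is tight in $L^2(\mu)$. Let $(G,v,\gamma)$ be a subsequential limit in law of
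$(g_n,v_n,\gamma_n)$. Define
\[
 \psi_n=\lambda v_n+\gamma_nu+\lambda ug_n,\qquad
 \omega_n(z)=\mu(\psi_n\one_{[z,1]}),
\]
and define $\psi,\omega$ from $(G,v,\gamma)$ in the same way.

By \eqref{key}, Lemma~\ref{energy} and Corollary~\ref{cor}, both $B(\hu,u_k)$ and
$M^{u_k}(\hu-u)$ are $\OP(\vartheta^2)=\oP(T^{-1/2})$. We insert \eqref{En} and the
expansion of $\mu_n$ in
\[
 B(\hu,u_k)=\cE_n(u,u_k)+\ell_k\ip{\hu-u}{u_k}_n-M^{u_k}(\hu-u)-\hl\ip\hu{u_k}_n .
\]
Multiplying by $\sqrt T$ and passing to the limit,
\[
 \int wGu_k'\dd s+\lambda_k\ip v{u_k}=\ip\psi{u_k},\qquad k\ge0 .
\]
For $k=0$ this says $\mu(\psi)=0$, so $\ip\psi{u_k}=\int\omega u_k'\dd s$. Thus $v$ and
$\int_0^\cdot(\omega-wG)\dd s\in H$ have the same coefficients for $k\ge1$. In other words,
\begin{equation}\label{lim}
 v\in H,\qquad v'=\omega-wG .
\end{equation}

\emph{Step 4: the scale function.} We have $\sqrt T(\hat w-w)=\omega_n+\oP(1)$ uniformly.
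The first term of \eqref{split}, multiplied by $\sqrt T$, is therefore
$-\int\omega_nw^{-2}\dd\hu+\oP(1)$. By \eqref{ibp} with $\chi=\omega_n/w^2$, replacing
$\mathrm d\hu$ by $\mathrm du=w\dd s$ costs at most $C\|\psi_n\|\,\|\hu-u\|=\oP(1)$. Hence,
in the seminorm $\|\cdot\|_a$,
\[
 \sqrt T(\hat s-s)+\int_{x_-}^\cdot g_n\dd s
 =\mathcal T_{1/w}v_n+\int_{x_-}^\cdot\Big(g_n-\frac{\omega_n}w\Big)\dd s+\oP(1).
\]
The leading term is a continuous function of $(g_n,v_n,\gamma_n)$. By \eqref{ibp} and
\eqref{lim}, its value at $(G,v,\gamma)$ is a constant function. This holds along every
convergent subsequence, which proves the theorem. \qed

\subsection{Skewness and stickiness, Proposition~\ref{param}}

By \eqref{sos}, $s$ has one-sided derivatives $d_\pm=2/(c_0(1\pm\beta))$ at $\zeta$, and
$\mu(\{\zeta\})=c_0\rho$. Choose $a$ so small that $\zeta$ is interior to $I_a$. Near
$\zeta$, the measure $\mu$ dominates a positive multiple of Lebesgue measure. The
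Cauchy--Schwarz inequality and Theorem~\ref{upper} give
$\hat d_\pm=d_\pm+o(1)+\OP(h^{-3/2}T^{-1/3})=d_\pm+\oP(1)$. Also
$\mu_n(\{\zeta\})\to\mu(\{\zeta\})$ in probability, and substitution concludes. \qed

\subsection{The lower bounds, Theorem~\ref{lower}}

Here and in Appendix~\ref{aB}, primes denote ordinary derivatives. We use the following
testing bounds \cite[Theorems 2.2 and 2.5]{Tsy}. Suppose that the parameters of
$\PP_0,\dots,\PP_N$ are $2d$-separated in a seminorm. If $N=1$ and
$\mathrm{KL}(\PP_1,\PP_0)\le C$, or if $N\ge2$ and
$\max_j\mathrm{KL}(\PP_j,\PP_0)\le(\log N)/10$, then every estimator has error at least $d$
with probability at least $c$ under some $\PP_j$.

For $M\ge0$, let $\mathsf m=\mathrm dx+M(\delta_0+\delta_1)$. Denote by $q_t^s$ the
$\mathsf m$-density of the semigroup generated by
$\frac{\mathrm d}{\mathrm d\mathsf m}\frac{\mathrm d}{\mathrm ds}$, and by $q_t$ the same
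density for $s(x)=x$. The latter is the kernel of a sticky-reflected Brownian motion. The
next lemma is proved in Appendix~\ref{aB}.

\begin{lemma}\label{chi}
There are absolute constants $\eps_0,C>0$ with the following property. Let $s$ be smooth,
with $s(x)=x$ outside $[1/3,2/3]$, $|s'-1|\le\eps_0$ and $|s(x)-x|\le h$. If $M=0$ and
$t\le1$, or if $M\ge1$ and $t=1$, then
\[
 \iint\frac{(q_t^s-q_t)^2}{q_t}\dd\mathsf m\dd\mathsf m\le\frac{Ch^2}t .
\]
\end{lemma}

It suffices to treat each term of the rates separately.

\emph{The term $T^{-1/2}$.} Compare the reflected diffusions with generators
$f''+\theta f'$, for $\theta\in\{0,T^{-1/2}\}$. They have
$\mu(\mathrm dx)=Z^{-1}e^{\theta x}\dd x$ and $s'(x)=Ze^{-\theta x}$, where
$Z=\int_0^1e^{\theta x}\dd x$, and they belong to $\Dell$. By Girsanov's theorem, their
Kullback--Leibler divergence on $[0,T]$ is bounded. Since
$s'(x)=1+\theta(\frac12-x)+O(\theta^2)$, the scale functions are $cT^{-1/2}$ apart in
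$L^2([1/3,2/3])$ modulo constants. This seminorm is at most $C\|\cdot\|_a$ under both
hypotheses.

\emph{A family of perturbations.} Take a smooth $\chi\not\equiv0$ supported in $(0,1)$,
with $\int\chi=0$ and $|\chi|,|\chi'|\le1/3$. For $J\ge8$, $\eps\le\eps_0$ and
$\theta\in\{0,1\}^J$, let
\[
 s_\theta(x)=x+\frac\eps J\sum_{j=0}^{J-1}\theta_j\,\chi(3Jx-J-j).
\]
The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy} provides $\theta=0$ and at least
$2^{J/8}$ further vectors, with mutual Hamming distances at least $J/8$. The differences
of the corresponding functions have zero integral and $L^2(\mathrm dx)$-norm at least
$c\eps/J$. Lemma~\ref{chi} applies with $h=\eps/J$. In each family below $\mu$ is fixed, so
the divergence of the sample is at most $n$ times the $\chi^2$-divergence of $(Y_0,Y_1)$.

\emph{The class $\Dell$.} Take $M=0$, $\mu=\mathrm dx$ and $J=\lceil(n/\Delta)^{1/3}\rceil$.
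Then $R=1$ and $\lambda\le\pi^2/(1-\eps)$, so these diffusions belong to $\Dell$. The
divergences from $\theta=0$ are at most $Cn\eps^2/(J^2\Delta)\le C\eps^2J$. For a small
fixed $\eps$, the testing bound gives the rate $1/J\asymp\Delta^{2/3}T^{-1/3}$.

\emph{The class $\cD$.} For $\Delta>1/3$, the previous bound suffices. Otherwise take
$M=(1/\Delta-1)/2\ge1$, $\mu=\Delta\mathsf m$ and $J=\lceil T^{1/3}\rceil$. Each endpoint
has mass at least $1/3$, so $\lambda\le\cE(s_\theta)/\operatorname{Var}_\mu(s_\theta)\le6$
and $I_a=I$. The pair $(Y_0,Y_1)$ has density $\Delta q_1^{s_\theta}$ with respect to
$\mathsf m\otimes\mathsf m$. The divergences are thus at most
$Cn\Delta\eps^2/J^2\le C\eps^2J$, and the separation is
$c\eps\sqrt\Delta/J\asymp\Delta^{1/2}T^{-1/3}$. \qed

\appendix
\section{Proofs of the uniform bounds}\label{aA}

\begin{proof}[Proof of Lemma~\ref{iso}]
Using the quantiles of $\mu$, partition $I$ into at most $2n+1$ intervals, called cells,
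each of which is a singleton or has mass at most $1/n$. There are at most $Cn^4$ rectangles
whose sides are unions of consecutive cells. Apply \eqref{bern} to their symmetrized
indicators, with $x=5\log n$ and a smaller $\eps$. This gives (a) for these rectangles.
Every interval lies between two unions of consecutive cells whose masses differ by at most
$2/n$, so (a) follows.

For (b), write $h(x,y)=f(x)-\iota f(y)$ with $\iota\in\{0,1\}$. For $k\le n^2$, consider the
functions $g:I\to\{i/k:|i|\le k\}\cup\{*\}$ that are constant on cells and change value at
most $2k$ times. For $0\le j\le k+4$, let
\[
 E(g)=\{g(x)=*\text{ or }g(y)=*\},\qquad
 E(g,j)=\{(x,y)\notin E(g):|g(x)-\iota g(y)|\ge j/k\}.
\]
There are at most $n^{Ck}$ such sets. By \eqref{bern} and a union bound, w.h.p.\ all of
them, for all $k\le n^2$, satisfy
\begin{equation}\label{sets}
 |Q_n(E)-Q(E)|\le\eps Q(E)+C_\eps k(\log n)/n .
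\end{equation}
Let $\|f\|_V\le1$, $t\in[1/n,1]$ and $k=\lceil1/(\eps t)\rceil$. Cut $I$ into at most $k+1$
intervals on which $f$ oscillates by at most $1/k$. At most $k$ cells meet two of these
intervals; put $g=*$ on them. On the rest of each interval, choose $g$ constant with
$|g-f|\le2/k$. Then $Q(E(g))\le2k/n$ and, for $j=\lceil kt\rceil+4$,
\[
 \{|h|\ge(1+9\eps)t\}\setminus E(g)\subset E(g,j)\subset\{|h|\ge t\}.
\]
Hence \eqref{sets} gives
\begin{align*}
 (1-\eps)Q\big(|h|\ge(1+9\eps)t\big)&\le Q_n(|h|\ge t)+C_\eps(\log n)/(nt),\\
 Q_n\big(|h|\ge(1+9\eps)t\big)&\le(1+\eps)Q(|h|\ge t)+C_\eps(\log n)/(nt).
\end{align*}
Integrate against $2t\dd t$ over $[1/n,1]$. Since $|h|\le1$ and the range $t<1/n$
contributes at most $n^{-2}$, we obtain (b) after renaming $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mart}]
We expand $f$ in a Haar system adapted to $\nu$ and threshold the noise coefficients. The
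mass of $\nu$ lies in $[1,2]$. Let $\bar\nu$ be its normalization and $q$ the quantile
function of $\bar\nu$. For $g$ on $[0,1]$, let $g^\flat(x)$ be the mean of $g$ over
$[\bar\nu([0,x)),\bar\nu([0,x])]$, or its value there if this interval is a point. Then
$\bar\nu(g^\flat)=\int_0^1g$, and $(f\circ q)^\flat=f$ because $\nu$ has full support.

Let $j^*=\lceil\log_2n\rceil$. For a dyadic interval $S$ of length $2^{-j}$, with
$j=j(S)\le j^*$, put $\chi_S=\one_S^\flat$. The martingale $TN(\chi_S)$ has increments
bounded by $2$. Its predictable variation is at most $\sum_{i<n}v_S(Y_i)$, where
$v_S(x)=\E_x[\chi_S(Y_\iota)h(Y_0,Y_1)^2]$ satisfies $\mu(v_S)\le2^{1-j}\Delta$. By
\eqref{bern}, outside a subset of $\Omega_{1/4}$ of probability $Cn^{-2}$,
\begin{align}
 \sum_{i<n}v_S(Y_i)&\le C(T2^{-j}+\log n)&&\text{for all }S,\notag\\
 \sum_{i\le n}(\chi_S+P\chi_S)(Y_i)&\le C\log n&&\text{for }j(S)=j^*.\label{fine}
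\end{align}
Freedman's inequality \cite{Fre} implies that a martingale $U$ with increments bounded by
$2$ satisfies $\PP(|U_n|>\sqrt{2vx}+2x,\ \langle U\rangle_n\le v)\le2e^{-x}$. We use it for
$x\le3\log n$, and discard the exceptional events for $x=3\log n$. This gives an event
$\Omega'\subset\Omega_{1/4}$, with $\PP(\Omega_{1/4}\setminus\Omega')\le Cn^{-2}$, on which
\[
 |N(\chi_S)|\le\frac{2^{-j/2}\zeta_S}{\sqrt T}+\frac{C\log n}T,\qquad\text{where }
 \PP(\Omega',\ \zeta_S>x)\le2e^{-cx^2}\text{ for all }x>0 .
\]
Let $\theta_S$ be the mean of $f\circ q$ over $S$ minus its mean over the parent of $S$,
with nothing subtracted for $S=[0,1]$. Then
\[
 \sum_S2^{-j(S)}\theta_S^2\le\|f\|_{L^2(\nu)}^2,\qquad
 \sum_{j(S)=j}|\theta_S|\le2\|f\|_V .
\]
Moreover,
$|f-\sum_S\theta_S\chi_S|\le\sum_{j(S)=j^*}\operatorname{osc}_S(f\circ q)\,\chi_S$. By
\eqref{fine}, this remainder contributes at most $C\|f\|_V(\log n)/T$ to $N(f)$. Therefore,
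on $\Omega'$,
\[
 |N(f)|\le T^{-1/2}\sum_S2^{-j/2}|\theta_S|\zeta_S+C\|f\|_V\frac{\log^2n}T .
\]
Let $J=\lceil2\log_2b\rceil$ and $t_j=(j-J)_+$. Writing $\zeta_S\le t_j+(\zeta_S-t_j)_+$, we
get
\[
 \sum_S2^{-j/2}|\theta_S|\zeta_S\le C2^{-J/2}\|f\|_V
 +\|f\|_{L^2(\nu)}\,\Xi,\qquad \Xi^2=\sum_S(\zeta_S-t_{j(S)})_+^2 .
\]
Finally, $\E[\Xi^2;\Omega']\le C\sum_j2^je^{-ct_j^2}\le Cb^2$. We take $Z=C(1+\Xi/b)$ on
$\Omega'$. Elsewhere we take $Z=2n$, which suffices because $|N(f)|\le2n\|f\|_V/T$.
\end{proof}

\section{Proof of the kernel bound, Lemma~\ref{chi}}\label{aB}

\emph{Step 1: resolvents.} Let $|\arg k|\le\pi/3$ and $\Re k\ge1$. For $s(x)=x$, the
resolvent kernel at $k^2$ is symmetric and given, for $x\le y$, by
\[
 r_0(x,y)=\frac{\psi(x)\psi(1-y)}{2k(e^k-\varrho^2e^{-k})},\qquad
 \psi(x)=e^{kx}-\varrho e^{-kx},\qquad \varrho=\frac{Mk-1}{Mk+1}.
\]
Since $|\varrho|\le1$, we have $|k||r_0|+|\nabla r_0|\le Ce^{-\Re k|x-y|}$, uniformly in
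$M$, where $\nabla$ is now the gradient.

On natural scale, the perturbed process has speed measure $\mathsf m+\eta'\dd x$, where
$\eta(x)=s^{-1}(x)-x$. The function $\eta$ is supported in $[1/3,2/3]$, with $|\eta|\le h$
and $|\eta'|\le2\eps_0$. The resolvent kernel $r$ of this process is symmetric and
satisfies
\begin{equation}\label{res}
 r(x,y)-r_0(x,y)=-k^2\int r_0(x,z)\eta'(z)r(z,y)\dd z
 =k^2\int\eta(z)\,\partial_z\big(r_0(x,z)r(z,y)\big)\dd z .
\end{equation}
In the supremum norm with weight $e^{0.9\Re k|x-y|}$, the first integral operator has norm
at most $C\eps_0$. For small $\eps_0$, this and differentiation of \eqref{res} give
$|k||r|+|\nabla r|\le Ce^{-0.9\Re k|x-y|}$. The second form in \eqref{res} then yields
$|r-r_0|\le Che^{-0.9\Re k|x-y|}$.

Along the segment from $(x,y)$ to $(s(x),s(y))$, the two coordinates stay at distance at
least $(1-\eps_0)|x-y|$. Hence $\Gamma(x,y)=r(s(x),s(y))-r_0(x,y)$ satisfies
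\begin{equation}\label{G1}
 |\Gamma(x,y)|\le Che^{-0.8\Re k|x-y|}.
\end{equation}
By the spectral theorem, for any $k_0\ge1$,
\begin{equation}\label{contour}
 q_t^s-q_t=\frac1{\pi i}\int e^{k^2t}\,\Gamma\,k\dd k,
\end{equation}
along the two rays $k=k_0+ve^{\pm i\pi/3}$, $v\ge0$, oriented upwards.

\emph{Step 2: $M=0$ and $t\le1$.} Put $d=|x-y|$ and $k_0=t^{-1/2}+0.4d/t$. On the contour,
\[
 t\,\Re(k^2)-0.8d\,\Re k\le2-tv^2/4-0.16d^2/t .
\]
Therefore $|q_t^s-q_t|\le Cht^{-1}(1+d/\sqrt t)e^{-0.16d^2/t}$. The method of images gives
$q_t\ge(4\pi t)^{-1/2}e^{-0.25d^2/t}$. Since $0.32>0.25$, integration proves the lemma in
this case.

\emph{Step 3: $M\ge1$ and $t=1$.} Let $\omega(x)=\min(x,1-x)+1/M$, so that
$\mathsf m(\omega)\le4$. By \eqref{res}, $\Gamma(\cdot,y)$ is a multiple of $\psi$ on
$[0,1/3]$. On that interval,
\[
 |\psi(x)/\psi(1/3)|\le C(|1-\varrho|+|k|x)\le C|k|\omega(x).
\]
The same argument applies on $[2/3,1]$ and in the variable $y$. Thus \eqref{G1} gives
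$|\Gamma(x,y)|\le Ch|k|^2\omega(x)\omega(y)$, and \eqref{contour} with $k_0=1$ gives
$|q_1^s-q_1|\le Ch\,\omega\otimes\omega$. It remains to prove that
$q_1\ge c\,\omega\otimes\omega$.

Let $\tau$ be the hitting time of $1/2$ by the process with kernel $q_t$, started at
$x\le1/2$. For real $k\ge1$,
\[
 \E_x[e^{-k^2\tau}]=\frac{\cosh kx+Mk\sinh kx}{\cosh(k/2)+Mk\sinh(k/2)}
 \ge\frac{\omega(x)}{2ke^{k/2}},\qquad \E_x[e^{-\tau}]\le C\omega(x).
\]
For a large absolute constant $k$, it follows that
\[
 \PP_x(\tau\le1/6)\ge\E_x[e^{-k^2\tau}]-e^{-(k^2-1)/6}\,\E_x[e^{-\tau}]\ge c\,\omega(x).
\]
By symmetry this holds for all $x\in I$. After $\tau$, the process stays in $[1/3,2/3]$ for
a time $1/3$ with probability at least $c$. Hence
$\int_{1/3}^{2/3}q_{1/3}(x,z)\dd z\ge c\,\omega(x)$. On $[1/3,2/3]^2$, the kernel $q_{1/3}$
dominates the Dirichlet heat kernel of $[0,1]$, which is bounded below there. Symmetry of
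the kernel and the Chapman--Kolmogorov equation give $q_1\ge c\,\omega\otimes\omega$. \qed

\end{document}
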